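\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[prop]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\inter{\mathop{\rm int}\nolimits}
\def\di{\mathop{\rm div}\nolimits}
\def\co{\colon\thinspace}
\def\J{{\mathcal J}}

\begin{document}
\title[Pseudoconvex 3-manifolds and nonstandard ends]{Pseudoconvex 3-manifolds and Stein surfaces with nonstandard ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, oriented 3-manifold and $J$ an almost-complex structure on $\R\times M$. Gompf embedded $(M,J)$ as a topologically pseudoconvex hypersurface in every closed, simply connected complex surface $X$ for which the divisibility $m$ of $c_1(X)$ is a factor of $c_1(J)$ and $b_\pm(X)$ exceed a quadratic function of $m$. We replace the last condition by a lower bound on $b_+(X)$ that depends only on $M$. The only exceptions are the minimal elliptic surfaces, and for each of these the conclusion is false. Under the same hypotheses, we realize $J$ on the end of a Stein open subset of $X$ by a smoothing of $\R\times M$ in the nonstandard sliced concordance class. For this, we show that many unsmoothable compact 4-manifolds have interiors homeomorphic to Stein surfaces. They include every punctured, closed, simply connected 4-manifold, and Freedman's contractible manifold bounded by the Poincar\'e sphere. The latter example disproves a conjecture of Gompf.
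\end{abstract}
\maketitle

\section{Introduction}

A smooth 3-manifold in a complex surface can bound a Stein domain only under severe restrictions, coming from contact topology and gauge theory. Most of them disappear for topological embeddings. Following Gompf \cite{steintop}, call a compact topological 4-manifold with bicollared boundary in a complex surface {\em topologically pseudoconvex} (TPC) if it has a basis of Stein neighborhoods. Its interior is then Stein. An embedded 3-manifold is TPC if some neighborhood of it can be biholomorphically matched with a neighborhood of such a boundary.

A topological embedding of $\R\times M$ in a complex surface has two basic isotopy invariants \cite{TPC}. The first is the induced smoothing of $\R\times M$, taken up to sliced concordance (equivalently, up to isotopy after multiplying by $\R$). There are two classes, the {\em standard} class of the product smoothing and one {\em nonstandard} class. The second is the induced almost-complex structure. Whichever smoothing occurs, it determines an element $J$ of the set $\J(M)$ of homotopy classes of oriented plane fields on $M$. A {\em TPC embedding of $(M,J)$} is a TPC embedding of $M$ whose bicollar induces $J$ and the standard class.

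Let $X$ be a closed, simply connected complex surface, and let $m=\di c_1(X)$ be the divisibility of its Chern class. If an embedding in $X$ induces $J$, then $m$ is a {\em factor} of $c_1(J)$, meaning that $c_1(J)\in mH^2(M)$. The main embedding theorem of \cite{TPC} (Theorems~1.1(a) and~2.6(b) there) gives the converse, with a TPC embedding, provided that
\begin{equation}\label{old}
b_\pm(X)\ge n_M+2m^2,\qquad\text{or}\qquad b_\pm(X)\ge n_M+\tfrac12m^2\ \text{ with $X$ spin}.
\end{equation}
Here $n_M$ depends only on $M$. Gompf used elliptic surfaces to show that some dependence on $m$ is needed. He also realized the nonstandard class holomorphically \cite[Theorem~4.11]{TPC}, but without any form of convexity. We show that minimal elliptic surfaces are solely responsible for the dependence on $m$, and that the nonstandard class occurs at the ends of Stein surfaces.

\begin{thm}\label{main}
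For each closed, oriented 3-manifold $M$ there is an integer $n_M$ with the following property. Let $X$ be a closed, simply connected complex surface with $b_+(X)\ge n_M$.
\begin{itemize}
\item[a)] If $X$ is not a minimal elliptic surface, then the following are equivalent for every $J\in\J(M)$:
\begin{itemize}
\item[(i)] $\di c_1(X)$ is a factor of $c_1(J)$.
\item[(ii)] $(M,J)$ has a TPC embedding in $X$.
\item[(iii)] Some Stein open subset of $X$ is homeomorphic to the interior of a compact, simply connected topological manifold with boundary $M$, whose boundary collar inherits $J$ and the nonstandard class.
\end{itemize}
\item[b)] If $X$ is a minimal elliptic surface, then infinitely many $J\in\J(M)$ with $c_1(J)=0$ are induced by no topological embedding of $\R\times M$ in $X$.
\end{itemize}
\end{thm}

\noindent No minimal elliptic surface satisfies \eqref{old}, so up to the size of $n_M$ the theorem contains Gompf's. It also covers infinitely many surfaces of general type that violate \eqref{old}. (See Remark~\ref{examples} for both assertions.) By (b), the class of surfaces in (a) cannot be enlarged.

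The compact manifold in (iii) has nonzero Kirby--Siebenmann invariant, so it has no handle structure. On the other hand, an open, oriented 4-manifold is homeomorphic to a Stein surface exactly when it is homeomorphic to an {\em open 2-handlebody}, by which we mean the interior of a possibly infinite handlebody with all indices at most 2 \cite[Theorem~3.1]{Ann}. Gompf proposed as a test case Freedman's unsmoothable, contractible manifold $\Delta\subset\C^2$, whose boundary is the Poincar\'e sphere $P$. He asked whether its interior can be made Stein, and conjectured that any handlebody with the same topological interior needs infinitely many 3-handles \cite[Question~4.13 and Conjecture~4.14]{TPC}. This is how certain exotic smoothings of $\R^4$ behave up to diffeomorphism, by work of Taylor \cite{T}. Our second theorem, which supplies the Stein surfaces for (iii), shows that no 3-handles are needed.

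\begin{thm}\label{stein}
Let $Y$ be a compact, simply connected topological 4-manifold. Suppose that $\partial Y$ is $S^3$ or, more generally, a connected sum of homology spheres, each obtained by Dehn surgery on a knot in $S^3$. Then $\inter Y$ is homeomorphic to an open 2-handlebody, hence to a Stein surface. So is the interior of the boundary sum of $Y$ with any compact 2-handlebody.
\end{thm}

\noindent For example, the $E_8$-manifold with one point deleted is homeomorphic to a Stein surface. Since $P$ is a surgery on the trefoil, Gompf's isotopy theorem (Theorem~\ref{iso}(b) below) gives:

\begin{cor}\label{Delta}
The interior of $\Delta$ is homeomorphic to that of a handlebody without 3-handles, and is topologically isotopic in $\C^2$ to a domain of holomorphy. In particular, \cite[Conjecture~4.14]{TPC} is false.
\end{cor}

\noindent The isotopy here is not claimed to be ambient. We do not control the frontiers of the Stein surfaces in the corollary or in (iii), and it remains open whether a TPC embedding can induce the nonstandard class.

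Section~\ref{Emb} proves Theorem~\ref{main}, assuming Theorem~\ref{stein}. The embeddings are found as in \cite{TPC}, by doubling a handlebody and applying theorems of Freedman and Wall. The gain comes from using summands of both signatures, together with the inequality $m^2\le c_1^2(X)$ for minimal surfaces of general type. Section~\ref{Ends} contains the main construction, which removes a perfect subgroup from the fundamental group at infinity of a 2-handlebody without creating 3-handles. It rests on Casson's finger moves and his idea of iterating them infinitely often \cite{C}. Unlike the stages of a Casson handle, our stages are allowed to run through a fixed region of the original boundary, and this lets the topology of the end change. Section~\ref{Unsm} builds the compact handlebodies to which the construction is applied, and proves Theorem~\ref{stein}.

Throughout, manifolds are connected and oriented, and they are smooth unless called topological. Homeomorphisms and codimension-0 embeddings respect orientations, and a bar reverses orientation. Coefficients are integers unless indicated. We write $\chi$ and $\sigma$ for the Euler characteristic and signature, and $I=[0,1]$. A manifold with a proper Morse function to $[0,\infty)$ whose indices are at most 2 is an open 2-handlebody \cite[Proposition~A.1]{yfest}.

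\section{Constructing the embeddings}\label{Emb}

We first recall how to make a topological embedding pseudoconvex and how to identify its almost-complex structure. Theorem~\ref{main} then becomes a question about which integers a certain formula represents.

\subsection{Isotopies and invariants}

\begin{thm}[Gompf]\label{iso}
Let $X$ be a complex surface.
\begin{itemize}
\item[a)] Any topological embedding of a compact 2-handlebody in $X$ is topologically isotopic to one with TPC image {\rm(\cite[Theorem~1.4]{steintop}, \cite[Theorem~2.3]{TPC})}.
\item[b)] Any open subset of $X$ homeomorphic to an open 2-handlebody is topologically isotopic to a Stein open subset {\rm\cite[Corollary~1.2]{steintop}}.
\end{itemize}
\end{thm}

The set $\J(M)$ is classified by two invariants, which may be computed in any smoothing of $\R\times M$ \cite[Theorems~2.7, 3.7 and~4.7]{TPC}. For a spin structure $s$, the class $\Gamma(J,s)\in H^2(M)$ is the difference of the spin$^\C$-structures given by $J$ and $s$. As $s$ varies, it takes every value whose double is $c_1(J)$. Now fix $s$, a class $\Gamma\in H^2(M)$, and a map $\phi\co M\to S^2$ pulling the generator back to $\Gamma$. The second invariant $\tilde\Theta(\cdot,s,\phi)$ is a bijection from $\{J\mid\Gamma(J,s)=\Gamma\}$ onto a coset of the multiples of 4 in $\Z/4\di(2\Gamma)$. (Divisibility is taken modulo torsion, and is 0 for torsion classes.)

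To compute $\tilde\Theta$, suppose that $M$ bounds a compact topological manifold $Y$, and that $J$ comes from an almost-complex structure on some smoothing of $\inter Y$. In a boundary collar, $\phi$ determines a framed surface $F$. Choose a complex trivialization of the tangent bundle on the complement of $F$ in the collar, compatible with $s$ and having degree 2 on the meridians of $F$. The relative Chern class is dual to a surface $\tilde F\subset\inter Y$ that consists of two parallel copies of $F$ near infinity. With $e$ denoting the relative normal Euler number, \cite[Definition~3.6]{TPC} reads
\begin{equation}\label{Theta}
\tilde\Theta(J,s,\phi)=e(\nu\tilde F,\phi)-2\chi(Y)-3\sigma(Y).
\end{equation}
We need a version of \cite[Theorem~2.8]{TPC} that permits nonspin and unsmoothable summands.

\begin{lem}\label{sum}
Let $(H,s)$ be a compact, spin 2-handlebody without 1-handles, with $\partial H=M$, and let $\gamma\in H^2(H)$. There are a map $\phi$ and an integer $\theta_0$ with the following property. Let $Z$ be a closed, simply connected topological 4-manifold. Suppose some smoothing of $\inter(H\# Z)$ has an almost-complex structure with Chern class $(2\gamma,c)\in H^2(H)\oplus H^2(Z)$. Then the induced $J'\in\J(M)$ satisfies
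$$\Gamma(J',s)=\gamma|M,\qquad\tilde\Theta(J',s,\phi)=\theta_0+c^2-5b_+(Z)+b_-(Z).$$
\end{lem}

\begin{proof}
Represent $\gamma$ by a map $g\co H\to\C P^2$ that sends a boundary collar into $\C P^1$ and is constant near the ball where the sum is taken. Let $\phi=g|M$, and let $d$ be the degree of $g\co(H,M)\to(\C P^2,\C P^1)$. Extend $g$ by a constant over the punctured $Z$. Keeping these properties, perturb it to be smooth in the given smoothing. The preimage $F$ of a generic line is dual to $\gamma$, avoids the punctured $Z$, and has $e(\nu F,\phi)=d$.

Let $O\subset\inter(H\#Z)$ be the complement of the compact punctured $Z$, and let $\mathcal L=g^*\mathcal O(1)$. Since $O$ is an open 4-manifold with Chern class $2\gamma$, we have $TO\cong\C\oplus\mathcal L^{\otimes2}$. The square root $\mathcal L$ defines a spin structure for which $\Gamma=\gamma$. It must be $s$, because $O$ is simply connected. There is a section of $\mathcal L$ vanishing transversely on $F$, and its square gives a trivialization over $O-F$ of the kind used in \eqref{Theta}. Thus $\tilde F$ can be made from two copies of $F$ and a disjoint closed surface dual to $c$, so $e(\nu\tilde F,\phi)=4d+c^2$. Summing with $Z$ increases $2\chi+3\sigma$ by $5b_+(Z)-b_-(Z)$. Take $\theta_0=4d-2\chi(H)-3\sigma(H)$.
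\end{proof}

\subsection{Proof of Theorem~\ref{main}(a)}

Write $b_\pm=b_\pm(X)$ and $c_1(X)=m\beta$, with $\beta$ primitive. We will have $b_+>3$, and we use the following facts from the classification of surfaces \cite{BHPV}. The integer $m$ is positive, and it is even exactly when $X$ is spin. If $X$ is not minimal, then $m=1$. If $X$ is minimal and not elliptic, then $c_1^2(X)>0$, so
\begin{equation}\label{c1}
4+5b_+-b_-=c_1^2(X)=m^2\beta^2\ge
\begin{cases}m^2&\text{for $m$ odd,}\\2m^2&\text{for $m$ even.}\end{cases}
\end{equation}
In every case $c_1^2(X)\le3\chi(X)$, which says that $b_+\le2b_-+1$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Both (ii) and (iii) imply (i), by restricting $c_1(X)$. Assume (i). We prove (ii) and (iii) together, setting $\epsilon=0$ for the former and $\epsilon=1$ for the latter.

Each spin structure $s$ on $M$ bounds a spin 2-handlebody $H_s$ without 1-handles \cite{GS}. Fix these, and require $n_M\ge40(b_2(H_s)+11)$ for all $s$. Write $c_1(J)=m\delta$. If $m$ is even, choose $s$ with $\Gamma(J,s)=\frac m2\delta$. If $m$ is odd, any $s$ satisfies $\Gamma(J,s)=m\bigl(\Gamma(J,s)-\frac{m-1}2\delta\bigr)$. Let $H=H_s$. Since $H^2(H)\to H^2(M)$ is onto, there is a class $\beta_0\in H^2(H)$, divisible by 2 if $m$ is odd, such that $\gamma=\frac m2\beta_0$ restricts to $\Gamma(J,s)$. Put
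$$r=b_2(H)+2+8\epsilon,\qquad p_0=b_+-r,\qquad q_0=b_--r.$$
Then $b_+\ge40(r+1)$ and $b_-\ge20(r+1)$, so $p_0,q_0\ge19(r+1)$.

\smallskip\noindent{\em The embeddings.}
If $m$ is odd, let $Z_1$ be a connected sum of copies of $\C P^2$ and $\overline{\C P^2}$. If $m$ is even, let it be a sum of copies of $S^2\times S^2$, the K3 surface and $\overline{\rm K3}$. Assume that $p=b_+(Z_1)\le p_0$ and $q=b_-(Z_1)\le q_0$. Let $Z_8$ be Freedman's $E_8$-manifold, and set
$$Y=H\#(S^2\times S^2)\#\epsilon Z_8\#Z_1.$$
Given $k\in\Z$, define $u\in H^2(S^2\times S^2)$ and $z\in H^2(Z_1)$ as follows. For $m$ odd, $u=(2,2k)$ and $z$ is the sum of the standard generators. For $m$ even, $u=(1,k)$ and $z=0$. We claim that $Y$ has a topological embedding in $X$ with $\beta|Y=\beta_0+u+z$.

Choose a closed, simply connected topological manifold $Z_2$ with $b_+(Z_2)=p_0-p$ and $b_-(Z_2)=q_0-q$. For $m$ odd, use a sum of projective planes of the two orientations. For $m$ even, use a manifold with even intersection form. This exists and has zero Kirby--Siebenmann invariant \cite{F}, since its signature $\sigma(X)-\sigma(Z_1)$ is divisible by 16. The double $DH$ is spin and simply connected, with $b_\pm(DH)=b_2(H)$. Therefore
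$$X'=DH\#2(S^2\times S^2)\#\epsilon(Z_8\#\overline{Z_8})\#Z_1\#Z_2$$
contains $Y$, and has the same intersection form and Kirby--Siebenmann invariant as $X$.

We extend $\beta_0+u+z$ to $\beta'\in H^2(X')$. On $DH$, pull $\beta_0$ back by the folding map. For $m$ even, use $(1,l)$ on the second $S^2\times S^2$ and 0 on the remaining summands. Then $\beta'$ is primitive, and $(\beta')^2=\beta^2$ for a suitable $l$. Neither class is characteristic, as both are primitive in even forms. For $m$ odd, use $(2,2l)$ on the second $S^2\times S^2$, the sum of the standard generators on $Z_2$, and 0 elsewhere. Now $\beta$ and $\beta'$ are both characteristic, so their squares agree mod 8, and we can again equate them by choosing $l$. The class $\beta'$ is primitive, since its divisibility divides 2 and the form is odd. By Wall \cite{W}, the isometries of a unimodular form with $b_\pm\ge2$ are transitive on primitive vectors of given square and type (characteristic or not). Hence Freedman's classification \cite{F}, \cite{FQ} provides a homeomorphism $X'\to X$ pulling $\beta$ back to $\beta'$. This proves the claim.

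By Lemma~\ref{sum}, the structure $J'$ induced on the boundary collar of $Y$ has $\Gamma(J',s)=\Gamma(J,s)$ and
\begin{equation}\label{values}
\tilde\Theta(J',s,\phi)=\theta_1-(5p-q)+
\begin{cases}8m^2k+m^2(p-q)&\text{for $m$ odd,}\\2m^2k&\text{for $m$ even,}\end{cases}
\end{equation}
where $\theta_1=\theta_0-4-40\epsilon$. We show next that the right side takes every value in $\theta_1+4\Z$. The classification of $\J(M)$ then gives $J'=J$ for some $Z_1$ and $k$.

\smallskip\noindent{\em The count for $m$ odd.}
The integer $m^2(p-q)-(5p-q)$ is congruent to $4p$ mod 8 and to $-(5p-q)$ mod $m^2$. So it suffices that $5p-q$ represent all residues mod $m^2$ when $p$ is restricted to either parity. Since $q_0\ge9$, these restricted values include the $5p_0+q_0-9$ integers from $5-q_0$ to $5p_0-5$. That is enough if $m=1$. Otherwise, \eqref{c1} gives
$$m^2\le4+4r+5p_0-q_0\le5p_0+q_0-9.$$

\smallskip\noindent{\em The count for $m$ even.}
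If $Z_1=a\,{\rm K3}\,\#\,b\,\overline{\rm K3}\,\#\,d(S^2\times S^2)$, then
$$p=3a+19b+d,\qquad q=19a+3b+d,\qquad w:=\tfrac14(5p-q)=-a+23b+d.$$
We need $w$ to represent all residues mod $\frac12m^2$. By \eqref{c1}, $\frac12m^2\le r+1+\frac14(5p_0-q_0)$. So it suffices to realize every integer from $-(r+1)$ to $\frac14(5p_0-q_0)$. The negative values arise with $b=d=0$ and $a\le r+1$. For the others take $a=0$, and write $p_0-q_0=\sigma(X)=16j$. If $j\le0$, then $\frac14(5p_0-q_0)\le p_0\le q_0$, and we use $b=0$ and $0\le d\le p_0$. If $j>0$, all choices with $0\le b\le j$ and $0\le d\le q_0-3b$ are allowed. We have $16j\le b_-+1\le\frac{20}{19}q_0$, so $q_0-3j>\frac45q_0>22$. Hence these choices realize every integer from 0 to $20j+q_0=\frac14(5p_0-q_0)$.

\smallskip\noindent{\em Convexity.}
We now have $Y\subset X$ inducing $J$, and isotopies do not change $J$. Since $H^3(Y;\Z/2)=0$, all smoothings of $\inter Y$ are sliced concordant. Thus we may use any one of them to determine the class of the boundary collar.

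If $\epsilon=0$, then $Y$ is a 2-handlebody, because each closed summand has a handle structure without 1- or 3-handles \cite{GS}. The class is standard, and Theorem~\ref{iso}(a) gives (ii). If $\epsilon=1$, then $Y$ is the boundary sum of $H$ and a simply connected topological manifold bounded by $S^3$. By Theorems~\ref{stein} and~\ref{iso}(b), $\inter Y$ is isotopic to a Stein open subset of $X$. One smoothing of $\inter Y$ is obtained by smoothing $\inter(H\#Z_8)$ and then adding the smooth summands. Its end has Rohlin invariant $\sigma(H)+8$ for the spin structure $s$, whereas the product end has invariant $\sigma(H)$. By \cite[Proposition~4.4]{TPC}, the class is nonstandard. This gives (iii).
\end{proof}

\subsection{Minimal elliptic surfaces}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
A minimal, simply connected elliptic surface has $\chi(X)=12n$ and $b_+=2n-1$ for some $n$. Its canonical class is $(n-2)f+\sum(m_i-1)f_i$, where $f=m_if_i$ is the fiber class and the $f_i$ are the multiple fibers \cite{BHPV}. All of these fibers are positive multiples of one primitive class, so $m\ge n-2$. Assume $n>2$.

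Fix $s$, take $\phi$ constant, and consider the structures $J$ with $\Gamma(J,s)=0$. They have $c_1(J)=0$, and their invariants $\tilde\Theta$ fill a coset of $4\Z$ in $\Z$. Suppose an embedding of $\R\times M$ induces such a $J$. Then $\{0\}\times M$ separates $X$, and is the oriented boundary of one side $Y$. By the Mayer--Vietoris sequence,
$$|2\chi(Y)+3\sigma(Y)|\le5\sum_ib_i(Y)\le\kappa:=5\bigl(12n+2+2b_1(M)\bigr).$$
Let $t$ be the order of the torsion subgroup of $H^2(M)$. Since $m\beta|M=0$, we have $t\beta|M=0$. So $t\beta|Y$ is dual to some $\alpha\in H_2(Y)$, and $\alpha^2=\langle t\beta,\alpha\rangle\in t\Z$. The surface $\tilde F$ in \eqref{Theta} is closed, and $t[\tilde F]-m\alpha$ comes from $H_2(M)$. Thus $t^2[\tilde F]^2=m^2\alpha^2$, and $\tilde\Theta(J,s,\phi)$ lies within $\kappa$ of $\frac{m^2}t\Z$. Enlarge $n_M$ so that $b_+\ge n_M$ forces $(n-2)^2/t>2\kappa+4$. Then infinitely many elements of the coset are excluded.
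\end{proof}

\begin{Remark}\label{examples}
The constant in \eqref{old} is at least 7 in \cite{TPC}, and $2n-1<7+\frac12(n-2)^2$ for all $n$. So \eqref{old} excludes the minimal elliptic surfaces. For new cases of Theorem~\ref{main}(a), take large coprime integers $a,b$ and the surface
$$x_0^{ab}+x_1^{ab}+x_2^b+x_3^a=0$$
in the weighted projective space with weights $(1,1,a,b)$. It is smooth and simply connected, with canonical bundle $\mathcal O(ab-a-b-2)$, and $\mathcal O(1)$ has square 1 on it \cite{D}. Hence it is minimal of general type, $m=ab-a-b-2$ is odd, and $c_1^2=m^2$. By \eqref{c1} and Noether's inequality, $\frac15(m^2-4)\le b_+\le m^2+5$. Thus $b_+$ tends to infinity, while \eqref{old} always fails.
\end{Remark}

\section{Changing the end of a 2-handlebody}\label{Ends}

Given a suitable compact 2-handlebody $K$, we will find an open 2-handlebody inside it with the same homotopy type but a simpler end. This section and the next are independent of the proof of Theorem~\ref{main}.

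\subsection{Finger moves}

Let $N$ be a compact 3-manifold, possibly with boundary. A {\em trace} from $N$ to $E$ is a manifold $W$ made by attaching 2-handles to $I\times N$ along a framed link $L\subset\{1\}\times\inter N$, where $E$ is the result of surgery on $L$. Its {\em core disks} are the cores of the handles, extended down to $N=\{0\}\times N$. Viewed from the other side, $W$ is made from $I\times E$ by attaching 2-handles along the meridians of $L$. So $\pi_1(E)\to\pi_1(W)$ is onto, and these meridians normally generate its kernel.

The effect of finger moves on $\pi_1$ in the next lemma is Casson's observation \cite{C}. What allows us to iterate is that the new complement is again a trace to the same $E$.

\begin{lem}\label{finger}
Let $W$ be a trace from $N$ to $E$, let $G=\pi_1(E)$, and let $Q$ be the kernel of $G\to\pi_1(W)$. Suppose that $G/[Q,Q]$ is finitely presented. Then $W=R\cup_{N'}W'$, where both pieces are products over $\partial N$, and:
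\begin{itemize}
\item[a)] $R$ is made from $I\times N$ by attaching 1- and 2-handles.
\item[b)] $W'$ is a trace from $N'$ to $E$, and the kernel of $G\to\pi_1(W')$ is $[Q,Q]$.
\item[c)] The core disks of $W$ are homotopic rel boundary into $R-W'$.
\end{itemize}
\end{lem}

\begin{proof}
The group $Q$ is generated by conjugates of the meridians $\mu_i$ of $L$. So $[Q,Q]$ is normally generated in $G$ by elements $[\mu_i,g\mu_jg^{-1}]$, and by hypothesis finitely many of these suffice. The map $\pi_1(N-L)\to G$ is onto. Hence each chosen element is, up to conjugacy, the commutator of the meridians at the two ends of an arc in $N$ that meets $L$ only at its endpoints. Take these arcs to be embedded and disjoint.

Move $L$ by a regular homotopy that pushes a finger along each arc, passes it through the strand at the far end, and then withdraws it. Replace $I\times L$ in the core disks by the track of this homotopy. We obtain immersed disks $D'$, homotopic rel boundary to the core disks, with two transverse double points for each arc. Let $R$ be a regular neighborhood of $N\cup D'$, and let $W'$ be the closure of its complement. Then (c) holds. The manifold $R$ consists of a collar of $N$ and 2-handles plumbed at the double points. Each plumbing amounts to introducing a 1-handle and a clasp in the attaching link \cite[Section~6.1]{GS}. This proves (a).

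To prove (b), build $W'$ downward from $E$ using the $I$-coordinate. The part above all double points is a collar of $E$. As we descend, the link moves by isotopy except at the double points, and each double point contributes one 2-handle. Indeed, just above a double point the local exterior of the two strands is a genus-2 handlebody. The local exterior of the two sheets is $T^2\times D^2$, obtained from the thickened handlebody by attaching a 2-handle along the commutator of the two meridians. Thus $W'$ is a trace. The two double points of a finger both impose the commutator relation associated to its arc, so $\pi_1(W')=G/[Q,Q]$.
\end{proof}

\subsection{Recognizing the limit}

We use the following results of Freedman and Quinn.

\begin{thm}\label{FQ}
\ \begin{itemize}
\item[a)] {\rm(\cite[Section~1]{F}, \cite[Section~11.9]{FQ})} Suppose an end of a 4-manifold has arbitrarily small closed neighborhoods that are simply connected manifolds with compact boundary and have the homotopy types of finite complexes. Then it has a neighborhood homeomorphic to $[0,\infty)\times S^3$.
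\item[b)] {\rm(\cite[Theorem~9.3A]{FQ}, see also \cite{V})} Let $D$ be a topologically embedded surface in a topological 4-manifold, locally flat except possibly at an interior point $x$. Suppose $x$ has a neighborhood basis $O_1\supset O_2\supset\cdots$ with $\pi_1(O_i-D)\cong\Z$, such that the inclusions $O_{i+1}-D\to O_i-D$ are isomorphisms on $\pi_1$ and zero on all higher homotopy groups. Then $D$ is locally flat at $x$.
\item[c)] {\rm(\cite[Section~9.3]{FQ})} A properly embedded, locally flat surface in a topological 4-manifold has a normal bundle, unique up to ambient isotopy.
\end{itemize}
\end{thm}

Call a compact 3-manifold $E$ an {\em Alexander-trivial solid torus} if $\partial E$ is a torus, $H_1(E)\cong\Z$, and the infinite cyclic cover of $E$ is acyclic. Equivalently, $E$ is the exterior of a knot with trivial Alexander module in a homology sphere. Its {\em longitude} is the slope on $\partial E$ that is nullhomologous in $E$.

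\begin{prop}\label{plus}
Let $A$ be a compact 2-handlebody with $\partial A=C\cup N$, where $N$ is a compact 3-manifold and $C$ is the closure of its (possibly empty) complement. Let $L\subset\inter N$ be a framed link that normally generates $\pi_1(N)$. Attach 2-handles along $L$ to obtain $K$, with $\partial K=C\cup E$. Assume one of the following:
\begin{itemize}
\item[(1)] $C$ is empty and $E$ is a homology sphere. In this case let $M=S^3$.
\item[(2)] $E$ is an Alexander-trivial solid torus. In this case let $M$ be the Dehn filling of $C$ along the longitude of $E$.
\end{itemize}
Then there is an open 2-handlebody $U\subset\inter K$ whose inclusion is a homotopy equivalence, and which is homeomorphic to the interior of a compact topological manifold with boundary $M$.
\end{prop}

\begin{proof}
Write $K=A\cup(I\times C)\cup W_0$, where $W_0$ is the trace from $N$ to $E$. It is simply connected. In both cases the commutator subgroup of $G=\pi_1(E)$ is perfect, with quotient $H_1(E)$. So Lemma~\ref{finger} applies first with $Q=G$, and then repeatedly with $Q=[G,G]$. We obtain traces $W_0\supset W_1\supset\cdots$ to $E$, with
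$$W_i=R_i\cup W_{i+1},\qquad\text{and}\qquad\pi_1(W_i)=H_1(E)\ \text{ for }i\ge1.$$
Arrange that $W_i$ meets $I\times C$ in $[t_i,1]\times\partial C$, where $t_i$ increases to 1. Put
$$A_j=A\cup([0,t_j]\times C)\cup R_0\cup\dots\cup R_{j-1},\qquad U=\bigcup_jA_j,\qquad V_i=\bigcup_{j\ge i}R_j.$$
By Lemma~\ref{finger}(a), $A_{j+1}$ is made from $A_j$ by adding a collar, 1-handles and 2-handles. Hence $U$ is an open 2-handlebody.

The manifold $K$ deformation retracts to the union of $A_j$ and the core disks of $W_j$. By Lemma~\ref{finger}(c), the identity of $K$ is therefore homotopic rel $A_j$ to a map into $A_{j+1}$. Every compact subset of $U$ lies in some $A_j$, so $U\to K$ is bijective on all homotopy groups, and is a homotopy equivalence. The same argument, with $R_i\cup\dots\cup R_{j-1}$ in place of $A_j$, shows that each inclusion $V_i\to W_i$ is a homotopy equivalence.

In case (1), the sets $V_i$ with $i\ge1$ are neighborhoods of infinity in $U$ as in Theorem~\ref{FQ}(a), and we are done.

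In case (2), we first show that for $i\ge1$, the inclusion $W_{i+1}\to W_i$ is zero on all higher homotopy groups. Up to homotopy, the universal cover $\widetilde W_i$ is obtained from the acyclic space $\widetilde E$ by attaching 2-cells. Its reduced homology is thus free and concentrated in degree 2, so it has the homotopy type of a wedge of 2-spheres. A class in $H_2(\widetilde W_i)\cong H_2(\widetilde W_i,\widetilde E)$ is determined by its intersection numbers with the lifted core disks of $W_i$, since these are the cocores of the 2-handles as seen from $E$. By Lemma~\ref{finger}(c), the numbers vanish for classes coming from $\widetilde W_{i+1}$. So $\widetilde W_{i+1}\to\widetilde W_i$ is zero on $\pi_2$, hence nullhomotopic, as required.

Now identify the boundary of a solid torus $S$ with $\partial E$ so that the meridian of $S$ generates $H_1(E)$. Let
$$\hat V_i=V_i\cup_{[t_i,1)\times\partial E}\bigl([t_i,1)\times S\bigr).$$
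For $i\ge1$, this manifold is simply connected, has compact boundary, and is homotopy equivalent to the compact manifold $W_i\cup([t_i,1]\times S)$. By Theorem~\ref{FQ}(a), the one-point compactification $\hat V_0\cup\{\infty\}$ is a topological manifold. Let $D$ be the disk in it consisting of $\infty$ and the product of $[0,1)$ with the core of $S$. Then $\hat V_i-D$ deformation retracts to $V_i\simeq W_i$. By the previous paragraph and Theorem~\ref{FQ}(b), $D$ is locally flat at $\infty$.

It follows that near infinity, the pair $(\hat V_0,D-\{\infty\})$ is the product of $[0,\infty)$ with an unknot in $S^3$. By Theorem~\ref{FQ}(c), we can assume that near infinity, $[0,1)\times S$ is the standard tubular neighborhood of this annulus. So a neighborhood of infinity in $V_0$ is homeomorphic to $[0,\infty)\times S'$, where $S'$ is the complementary solid torus of the unknot.

This gives the end of $[0,1)\times\partial E$ a second collar, $[0,\infty)\times\partial S'$. A level torus of the second collar is incompressible, hence parallel to $\{0\}\times\partial E$ \cite{Wa}. The two collars therefore differ by a self-homeomorphism of $[0,\infty)\times T^2$. Any such homeomorphism is isotopic to a product, by inserting a product collar and letting its length grow to infinity. After extending this isotopy over a boundary collar of $V_0$, we may assume that the two structures agree near infinity. Gluing back $[0,1)\times C$, we find that $U$ has a neighborhood of infinity homeomorphic to $[0,\infty)\times(C\cup S')$. The meridian of $S'$ is trivial in $\pi_1(V_1)=H_1(E)$, so it is the longitude of $E$. Thus $C\cup S'=M$.
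\end{proof}

\section{Unsmoothable manifolds with Stein interiors}\label{Unsm}

The manifolds of Theorem~\ref{stein} are boundary sums of two kinds of pieces, one for each case of Proposition~\ref{plus}. We use the classification of compact, simply connected topological 4-manifolds with a given homology sphere as boundary: they are determined by the intersection form and the Kirby--Siebenmann invariant, and for even forms the former determines the latter \cite{F}, \cite{FQ}, \cite{B}. In particular, each homology sphere $M$ bounds a unique contractible topological manifold $\Delta_M$.

\subsection{Punctured closed manifolds}

\begin{prop}\label{closed}
For every closed, simply connected topological 4-manifold $Z$, the complement of a point in $Z$ is homeomorphic to an open 2-handlebody.
\end{prop}

\begin{proof}
Attach 2-handles to $A=B^4$ along a framed link $L$ whose linking matrix represents the intersection form of $Z$. The resulting $K$ is bounded by a homology sphere. Proposition~\ref{plus}(1) gives an open 2-handlebody $U\subset K$ homeomorphic to $Z'-\{{\rm pt}\}$, where $Z'$ is closed and simply connected and has the same form as $Z$. If the form is even, then $Z'$ is homeomorphic to $Z$.

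In general, a collar sphere in $U$ cuts $K$ into a punctured $Z'$ and a topological homology cobordism from $S^3$ to $\partial K$. Since $K$ is smooth, the two pieces have equal Kirby--Siebenmann invariants. So the invariant of $Z'$ is the Rohlin invariant of $\partial K$ in $\Z/2$. If the form is odd, the characteristic sublink of $L$ is nonempty. Tying a trefoil into one of its components changes its Arf invariant, and hence the Rohlin invariant of $\partial K$, without changing the form \cite[Section~5.7]{GS}. One of the two links therefore yields $Z$.
\end{proof}

\subsection{Contractible manifolds}

To reach $\Delta_M$, we must replace a solid torus in $M$ by an Alexander-trivial one so that the result bounds a smooth contractible manifold. The obvious candidate is $M\#\overline M$, which bounds a homology ball. However, Taubes showed that $P\#\overline P$ bounds no smooth contractible manifold \cite{Ta}. We instead start from a contractible manifold and correct the Alexander module afterward. The corrections are $\pm1$-surgeries on a slice link, which preserve the property of bounding a contractible manifold, as in Gordon's work on slice knots \cite{Go}.

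\begin{prop}\label{contr}
If $M$ is obtained by $1/n$-surgery on a knot $T\subset S^3$, then $\inter\Delta_M$ is homeomorphic to an open 2-handlebody.
\end{prop}

\begin{proof}
Let $C$ be the exterior of $T$, with meridian $\mu$ and longitude $\lambda$. Then $I\times C$ is a 2-handlebody with boundary $C\cup C'$, where $C'$ is an oppositely oriented copy of $C$. Let $c\subset\inter C'$ be a meridian of $T$, and let $E_1$ be the result of surgery on $c$ in $C'$ with framing $\pm n$. The group $H_1(C'-c)$ is freely generated by $\mu$ and the meridian $\mu_c$ of $c$, and $\lambda=\pm\mu_c$ there. Choose the sign of the framing so that the surgery imposes the relation $\mu+n\lambda=0$. Then $H_1(E_1)\cong\Z$ is generated by $\mu_c$, and the nullhomologous slope on $\partial E_1$ is the one along which $C$ is filled to give $M$.

\smallskip\noindent{\em Killing the Alexander module.}
Choose crossing changes that unknot $T$. They are performed by $\pm1$-surgery on an unlink $\ell=\ell_1\cup\dots\cup\ell_v$ in $C'$, far from $c$, whose components are nullhomologous in $C'-c$. This surgery turns $C'$ into a solid torus with core $c$, so it also turns $E_1$ into a solid torus.

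Let $\Lambda=\Z[t^{\pm1}]$, and let $\widetilde E_1$ be the infinite cyclic cover. Since $E_1$ is a knot exterior in a homology sphere, $H_2(\widetilde E_1)=0$ and $\mathcal A=H_1(\widetilde E_1)$ is annihilated by the Alexander polynomial. Consider any framed link $\ell'$ of $v$ nullhomologous knots in $E_1$, with chosen lifts to $\widetilde E_1$. The lifts define a homomorphism $\rho\co\Lambda^v\to\mathcal A$ and an equivariant linking matrix over $\Q(t)$. Setting $t=1$ recovers the ordinary linking matrix. The complement of the full preimage $\tilde\ell'$ fits into an exact sequence
$$0\to\Lambda^v\to H_1(\widetilde E_1-\tilde\ell')\to\mathcal A\to0,$$
whose first term is spanned by the meridians. Surgery kills $H_1$ of the cover exactly when the framing curves generate the middle term. This means that $\rho$ is onto and that the equivariant linking matrix carries $\ker\rho$ onto $\Lambda^v$.

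Call $\ell'$ {\em equivalent} to $\ell$ if it has the same $\rho$ and the same equivariant linking matrix. Since surgery on $\ell$ gives a solid torus, surgery on any equivalent link gives a manifold with trivial Alexander module. The ordinary linking matrix is diagonal with entries $\pm1$, so the surgery changes neither $H_1$ nor the nullhomologous boundary slope. The result is thus an Alexander-trivial solid torus with longitude $\mu+n\lambda$.

\smallskip\noindent{\em An equivalent link in a ball.}
We have $\pi_1(E_1)/\langle\!\langle\mu_c\rangle\!\rangle=\pi_1(C')/\langle\!\langle c\rangle\!\rangle=1$. So finitely many conjugates of $\mu_c$ generate $\pi_1(E_1)$. Represent them by distinct meridians of $c$, joined to a base point by otherwise disjoint embedded arcs. A regular neighborhood in $C'$ of these arcs and the corresponding meridian disks is a ball $B$. Writing $\nu c$ for a thin tubular neighborhood of $c$, we see that $\pi_1(B-\nu c)\to\pi_1(E_1)$ is onto.

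We can therefore homotope $\ell$ within $E_1$ into $B-\nu c$, carrying along its framing and lifts. This preserves $\rho$. Each crossing change between components $i$ and $j$ (possibly equal) adds some $\pm t^k$ to the $(i,j)$ entry of the equivariant linking matrix, and $\pm t^{-k}$ to the $(j,i)$ entry. Every such change can be undone by a crossing change along an arc in $B-\nu c$, since $\pi_1(B-\nu c)$ maps onto the deck group. We obtain a link $\ell'\subset B-\nu c$ equivalent to $\ell$.

Each component of $\ell'$ lies in $B$, so its class in $H_1(C'-c)$ is a multiple of $\mu_c$. The multiple is 0, because the class vanishes in $H_1(E_1)$. Hence ordinary linking numbers and framings of $\ell'$ are the same whether measured in $E_1$ or in $B$. As a link in $B$, it has linking numbers 0 and framings $\pm1$.

\smallskip\noindent{\em An equivalent slice link.}
Choose a ball $B_0\subset\inter(B-\nu c)$ meeting $\ell'$ in a trivial tangle with one arc from each component. Regard $B$ as a subset of $S^3$, and let $\tau$ be the tangle formed by $\ell'$ in the ball $S^3-\inter B_0$. Replace the trivial tangle in $B_0$ by the mirror image of $\tau$. The new link $\ell''\subset B-\nu c$, viewed in $S^3$, is the double of $\tau$. It bounds the disjoint disks $I\times\tau$ in the 4-ball, so its linking numbers in $B$ are still 0. Give it the same framings $\pm1$ in $B$ as $\ell'$.

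The links $\ell'$ and $\ell''$ differ by crossing changes inside $B_0$. As $B_0$ is simply connected, all changes between a given pair of distinct components contribute the same power of $t$, and their signs add to 0. Each diagonal entry changes by an integer, and this is 0 by our choice of framings. So $\ell''$ is also equivalent to $\ell$. Let $E$ be the Alexander-trivial solid torus obtained from $E_1$ by surgery on $\ell''$.

\smallskip\noindent{\em The handlebody.}
Let $C_\tau$ be the exterior of $\tau$. Then $I\times C_\tau$ is a 2-handlebody. It is the exterior of the slice disks, so its boundary is 0-surgery on $\ell''\subset S^3$. Form
$$A=(I\times C)\,\natural\,(I\times C_\tau),$$
summing along $B$. Then $\partial A=C\cup N$, where $N$ is obtained from $C'$ by 0-surgery on $\ell''$. Let $L\subset N$ consist of $c$, framed as before, and a $\mp1$-framed meridian of each $\pm1$-framed component of $\ell''$. Slam-dunking these meridians changes the surgery coefficients on $\ell''$ from 0 to $\pm1$. So attaching 2-handles along $L$ gives a manifold $K$ with $\partial K=C\cup E$.

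Killing the meridians of $\ell''$ reduces $\pi_1(N)$ to $\pi_1(C')$, since $\ell''$ lies in a ball. Killing $c$ then leaves the trivial group. Thus $L$ normally generates $\pi_1(N)$. Since $\pi_1(N)\to\pi_1(A)$ is onto, $K$ is simply connected. Also $\chi(C)=0$ and $\chi(C_\tau)=1-v$, so $\chi(A)=-v$ and $\chi(K)=1$. Being a 2-handlebody, $K$ is contractible. Proposition~\ref{plus}(2) now gives an open 2-handlebody homeomorphic to the interior of a contractible topological manifold with boundary $M$. That manifold is $\Delta_M$.
\end{proof}

\subsection{Boundary sums}

\begin{proof}[Proof of Theorem~\ref{stein}]
Write $\partial Y=M_1\#\cdots\#M_k$, where each $M_i$ is a homology sphere obtained by surgery on a knot, and let $Z=Y\cup\overline{\Delta_{\partial Y}}$. Then $Y$ is homeomorphic to
$$\Delta_{M_1}\natural\cdots\natural\,\Delta_{M_k}\,\natural\,(Z-\inter B^4),$$
because the two have the same boundary, intersection form and Kirby--Siebenmann invariant. By Propositions~\ref{closed} and~\ref{contr}, the interior of each summand is homeomorphic to an open 2-handlebody. It remains to check that this property is preserved by boundary sums of compact topological manifolds with connected boundary.

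The interior of such a boundary sum is an end sum of the interiors. For collared ends in dimension 4, the homeomorphism type of an oriented end sum does not depend on the rays used to form it \cite[Theorem~1.1]{CG}. On each of two open 2-handlebodies, choose a proper Morse function with indices at most 2, and a gradient ray that runs to infinity without meeting a critical point. The end sum along these rays is exhausted by boundary sums of sublevel sets. Each of these is obtained from the previous one by adding a collar and handles of index at most 2. So the end sum is an open 2-handlebody.
\end{proof}

The hypothesis on $\partial Y$ let us confine the infinite construction to solid tori, where the fundamental group at infinity is $\Z$. The compactifications were then obtained abstractly from Theorem~\ref{FQ}, and not as closures in a complex surface. These two features of the proof leave the following open; the second part is from \cite[Question~4.13]{TPC}.

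\begin{ques}
Is $\inter\Delta_M$ homeomorphic to a Stein surface for every homology sphere $M$? Does $\Delta=\Delta_P$ have a TPC embedding in a complex surface?
\end{ques}

\end{document}
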